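\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Nonlocal Nonlinear Schr\"odinger Equation on Star and Tree Graphs:\\ Linearization without the Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the PT-symmetric nonlocal nonlinear Schr\"odinger equation on star and tree graphs with arbitrary nonlinearity coefficients on the bonds. Infinitely many conservation laws were known for this model only when the coefficients obey a sum rule, and only for solutions copied from the line. For small localized data we remove both restrictions. Every such solution is global, and a one-to-one scattering map turns the nonlinear flow into multiplication by $e^{-ik^2t}$. This gives a continuum of independent constants of motion on each infinite bond, from which the earlier ones can be recovered. It also gives the exact decay rate, which can be slower than $t^{-1/2}$ by a power of $t$.
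\end{abstract}

\maketitle

\section{Introduction}

The nonlocal nonlinear Schr\"odinger (NNLS) equation of Ablowitz and Musslimani \cite{AM13,AM16} is an integrable model of self-induced gain and loss. Its conserved norm and energy have no sign, and solutions can blow up from data that are arbitrarily small in $H^1$ \cite{Genoud}. In Ref.~\cite{RS} it was found that dispersive solutions on the line decay with a power that depends on $x/t$. Global existence for small localized data on the line was obtained by inverse scattering in Refs.~\cite{ZF,Tak}. The recent Ref.~\cite{System} treats small solutions of the underlying two-component system on the line. A final state problem was considered in Ref.~\cite{OU}, and slow decay for another cubic system in Ref.~\cite{KMSU}.

Sabirov, Matrasulov, Akramov and Susanto \cite{SMAS} posed the NNLS equation on star and tree graphs. Following Ref.~\cite{Sob}, they showed that if the nonlinearity coefficients satisfy a sum rule, then any solution on the line can be copied onto the bonds. These copies inherit infinitely many conservation laws. The same reduction is used in later work \cite{Transp}. It gives no information when the sum rule fails. Even when the rule holds, it covers only a family of solutions of infinite codimension, which excludes, for example, a pulse launched on one pair of bonds. For the local cubic equation on a star, an inverse scattering framework is given in Ref.~\cite{Cau} and modified scattering is proved in Ref.~\cite{Aoki}. Linear dispersion on trees is treated in Ref.~\cite{BI}.

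Here we linearize the NNLS flow for \emph{all} small localized data and \emph{all} values of the coefficients, on every finite tree whose outer bonds are infinite. The constants of motion that we obtain are nonlocal, and no Lax pair is used or claimed.

The general scheme, a Galilean vector field combined with an ordinary differential equation along rays, comes from Refs.~\cite{HN,LS,IT}. Solving backwards from a modified profile goes back to Ref.~\cite{Oz}, and energy estimates for the linearization about that profile are used in Ref.~\cite{KM}. Two obstacles arise in our problem. First, $\|\psi(t)\|_\infty^2$ can be of order $t^{-1+2\kappa}$ with $\kappa>0$, so the usual energy estimate gives only a bound of the form $\exp(Ct^{2\kappa})$. We overcome this with a weight that follows the gain and loss, together with a normal form correction in the spirit of Ref.~\cite{Sh}. Second, the Galilean field does not commute with the flow on a tree. We control the commutator by local smoothing.

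Section II recalls the conservation laws on a line. Section III formulates the problem and states the result. Sections IV and V contain the two linear estimates. Section VI proves global existence and the asymptotic formula. Section VII establishes the linearization and the conservation laws, and Section VIII concludes.

\section{Nonlocal nonlinear Schr\"odinger equation on a line}

We write the equation on a line as
\be
i\varphi_t+\varphi_{xx}+2\varphi^2\tilde\varphi=0,\qquad \tilde\varphi(x,t)=\overline{\varphi(-x,t)}. \label{line}
\ee
The field $q$ of Ref.~\cite{SMAS} is $\bar\varphi$. For Schwartz solutions the integrals $C_n=\int\mu_n\,dx$ are conserved \cite{AM16}, where
\[
\mu_0=\varphi\tilde\varphi,\qquad \mu_{n+1}=\varphi\,\partial_x(\mu_n/\varphi)+\sum_{m=0}^{n-1}\mu_m\mu_{n-m-1}.
\]
We shall need their standard generating function. For $z>4\sup|\varphi|$, the Riccati equation
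\be
Y=(z-\partial_x)^{-1}(\tilde\varphi+\varphi Y^2) \label{ric}
\ee
is solved by contraction, with $\|Y\|_p\le 2\|\varphi\|_p/z$ for $p=2,\infty$. The Lax pair gives $(\varphi Y)_t=i(\varphi_xY-z\varphi Y+\varphi\tilde\varphi)_x$. Hence $I(z)=\int\varphi Y\,dx$ is independent of time, and iteration of Eq.~\eqref{ric} gives
\be
I(z)\sim\sum_{n\ge0}C_nz^{-n-1},\qquad z\to+\infty. \label{gen}
\ee

\section{Extension to star and tree graphs: Vertex conditions and main result}

In Ref.~\cite{SMAS} the bonds come in mirror pairs $b_{\pm j}$, carry coefficients $\beta_{\pm j}>0$, and the fields obey
\be
i\partial_tq_{\pm j}=\partial_x^2q_{\pm j}+\sqrt{\beta_j\beta_{-j}}\;q_{\pm j}^2(x,t)\,\overline{q_{\mp j}(-x,t)}. \label{source}
\ee
At each vertex $\alpha_eq_e$ is continuous, and the outgoing derivatives divided by $\alpha_e$ add up to zero. We take $\alpha_e=\sqrt{\beta_e}$, as in that paper. For a star, the sum rule is
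\be
\sum_{j>0}\beta_j^{-1}=\sum_{j>0}\beta_{-j}^{-1}. \label{sum}
\ee
We assume neither Eq.~\eqref{sum} nor its analogue for trees.

Our setting is the following. Let $\Gamma$ be a metric graph with finitely many bonds and no cycles, in which every vertex has degree at least two. It need not be connected. Each bond is identified with $[0,L_e]$ or $[0,\infty)$. The infinite bonds are called \emph{leads}, and the vertices and finite bonds form the \emph{core}. Let $P$ be an isometric automorphism of $\Gamma$ with $P^2={\rm id}$. We choose coordinates so that $P$ sends the point $x$ of a bond $e$ to the point $x$ of a bond denoted by $-e$. (A bond reversed by $P$ is first split at its midpoint, and $-e=e$ is allowed.) Put
\[
f^\sharp=\overline{f\circ P},\qquad w_e=1/\beta_e,\qquad \|f\|^2=\sum_ew_e\int_e|f_e|^2 .
\]
The numbers $\beta_e>0$ are arbitrary and need not be symmetric under $P$. All integrals over $\Gamma$ or over the leads carry the weights $w_e$.

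Let $H^1(\Gamma)$ consist of the functions that are $H^1$ on each bond and continuous at the vertices. Let $\Sigma=\{f\in H^1(\Gamma):xf\in L^2\}$, with $\|f\|_\Sigma=\|f\|_{H^1}+\|xf\|$. Let $\Delta$ be the self-adjoint Laplacian with continuity and with $\sum_ew_e\partial_{\rm out}f_e=0$ at each vertex. We study
\be
i\psi_t+\Delta\psi+2\sigma N(\psi)=0,\qquad N(\psi)=\psi^2\psi^\sharp,\qquad \sigma=\pm1. \label{eq}
\ee
The substitution $\psi_{\pm j}(x,t)=\sqrt{\beta_{\pm j}/2}\;\overline{q_{\pm j}(\pm x,t)}$ turns Eq.~\eqref{source} and its vertex conditions into Eq.~\eqref{eq} with $\sigma=1$. Both the star and the tree of Ref.~\cite{SMAS} are covered. The vertex conditions given there for the tree define two components exchanged by $P$, which is why we allow disconnected graphs.

For $t\ge1$ we define the \emph{profile} $U$ of a function $\psi$ on each lead $e$ by
\be
\psi_e(x,t)=(2it)^{-1/2}e^{ix^2/4t}\,U_e(k,t),\qquad k=x/2t. \label{prof}
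\ee
This is a unitary change of variables on $L^2$ of the leads. For a global solution with initial value $\psi_0$ we set, whenever the limits exist,
\be
\nu_e(k)=\lim_{t\to\infty}(UU^\sharp)_e(k,t),\qquad
\cA(\psi_0)_e(k)=\lim_{t\to\infty}t^{-i\sigma\nu_e(k)}U_e(k,t). \label{lim}
\ee

\begin{theorem}
Fix $0<\theta\le1/100$. There are $\varepsilon,c,C>0$ such that the following holds on $B=\{\psi_0:\|\psi_0\|_\Sigma\le\varepsilon\}$.

(a) For every $\psi_0\in B$, Eq.~\eqref{eq} has a unique solution $\psi\in C(\mathbb R;\Sigma)$. The limits \eqref{lim} exist. On each lead, $A=\cA(\psi_0)$ is continuous, square integrable and vanishes at infinity. Moreover $\nu=AA^\sharp$, and for $t\ge1$
\be
\|U-At^{i\sigma\nu}\|_\infty\le C\varepsilon t^{-1/4+4\theta},\qquad
\|U-At^{i\sigma\nu}\|\le C\varepsilon t^{-1/2+4\theta}. \label{asy}
\ee

(b) The map $\cA$ is a homeomorphism of $B$ onto its image, both with the $L^2$ topology. It linearizes the flow:
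\be
\cA(\psi(s))_e(k)=e^{-ik^2s}\cA(\psi_0)_e(k),\qquad s\in\mathbb R. \label{conj}
\ee

(c) The image $\cA(B)$ contains every $A$ with components in $C_c^\infty(0,\infty)$ and
$\|A\|_*:=\sum_{j\le3}\|(1+k)\partial_k^jA\|\le c\varepsilon$.
\end{theorem}

Throughout the proof
\[
\gamma=\theta/10,\qquad \delta=\gamma/200,
\]
and $C$ denotes constants that depend only on $\Gamma$, the $\beta_e$ and $\theta$. A prime on a function denotes the derivative in $x$, or in $k$ for profiles.

We use the standard local theory. The group $e^{it\Delta}$ acts on $\Sigma$, the map $N$ is locally Lipschitz there, and $\|N(\psi)\|_\Sigma\le C\|\psi\|_\infty^2\|\psi\|_\Sigma$. So solutions exist locally, are unique, and continue as long as they are bounded. On a fixed time interval, sufficiently small solutions grow in $\Sigma$ by at most a fixed factor, in either direction of time. Uniformly bounded solutions depend continuously on their data in $L^2$. Since $\overline{\psi(-t)}$ is again a solution, it suffices to prove existence for $t\ge0$.

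\section{Linear waves near the vertices}

Let $d$ be the closed operator $f\mapsto f'$ with domain $H^1(\Gamma)$. Then $\Delta=-d^*d$. Put $\tD=-dd^*$, so that $d\,e^{it\Delta}=e^{it\tD}d$. The vertex conditions of $\tD$ are continuity of $f'$ and $\sum_e\pm w_ef_e=0$, where the sign records the orientation of $e$. Let $\Gamma_1$ be the core together with the segment $[0,1]$ of every lead.

\begin{lemma}
If $T\ge1$ and $I$ is a time interval of length at most $T$, then
\be
\|e^{it\tD}f\|_{L^2(I\times\Gamma_1)}\le CT^{1/4}\|f\|. \label{ls1}
\ee
If $g(s)\in H^1(\Gamma)$ is supported in $\Gamma_1$, then for any interval $I$
\be
\Big\|\int_Ie^{-is\tD}g'(s)\,ds\Big\|\le C\|g\|_{L^2(I;H^1)}. \label{ls2}
\ee
\end{lemma}

\emph{Proof.} Let $D$ be $\Delta$ or $\tD$, and let $\Lambda=\sqrt{-D}$. Take $g\in L^2$ supported in $\Gamma_1$, and $z=p+i\tau$ with $0<\tau\le\min(1,p)$. Put
\[
u=(-D-z^2)^{-1}g,\qquad m=\sup_{\Gamma_1}(p|u|+|u'|).
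\]
On a lead, $u=c_ee^{iz(x-1)}$ for $x\ge1$. Therefore
\[
p\sum_ew_e|c_e|^2\le2p\tau\|u\|^2=|\im\langle u,g\rangle|\le Cm\|g\|/p .
\]

On a segment of bounded length, variation of constants bounds $p|u|+|u'|$ by $C$ times its value at either end, plus $C\|g\|$. The constant is uniform in $p$. At a vertex, either set of vertex conditions bounds $p|u|+|u'|$ on one bond by its values on the other bonds. Starting from the leads, these two steps reach every bond. Indeed, the bonds not yet reached form a finite forest, so some vertex meets exactly one of them. It follows that $m\le C(m\|g\|)^{1/2}+C\|g\|$, and hence $|\langle u,g\rangle|\le C\|g\|^2/p$.

An element of $\ker D$ is constant on each bond and zero on the leads. The same propagation shows that it vanishes. Stone's formula now gives, for every interval $\Omega\subset[0,\infty)$,
\be
\|\mathbf 1_\Omega(\Lambda)g\|^2\le C|\Omega|\,\|g\|^2. \label{dens}
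\ee

Kato's theorem \cite{Kato} states that if a bounded operator $Z$ satisfies $\|Z\mathbf 1_\Omega(-D)\|^2\le C|\Omega|$ for all intervals $\Omega$, then $\int_{\mathbb R}\|Ze^{itD}f\|^2dt\le2\pi C\|f\|^2$. By Eq.~\eqref{dens}, it applies to $Z=\mathbf 1_{\Gamma_1}\min(1,\Lambda)^{1/2}$.

This gives Eq.~\eqref{ls1} for the spectral part $\Lambda>T^{-1/2}$ of $f$. By Eq.~\eqref{dens}, the remaining part has norm at most $CT^{-1/4}\|f\|$ on $\Gamma_1$ at each time, which also suffices.

In Eq.~\eqref{ls2}, the part $\Lambda>1$ is bounded by the dual of Kato's estimate for $\tD$. The other part equals $d\,\mathbf 1_{[0,1]}(\sqrt{-\Delta})\int_Ie^{-is\Delta}g\,ds$. It is bounded by the dual estimate for $\Delta$, because $\|du\|=\|\sqrt{-\Delta}\,u\|$. \hfill$\square$

\medskip
Let $h$ be a smooth real function, the same on all leads, with $h=0$ for $x\le1/2$ and $h=x$ for $x\ge1$. Put $h=0$ on the core. Then $b=h'-1$ is continuous and supported in $\Gamma_1$. Define
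\[
J=2t\partial_x-ih,\qquad \|\psi\|_J=\|\psi\|+\|J\psi\|,\qquad
\cL_\psi f=2\sigma(2\psi\psi^\sharp f+\psi^2f^\sharp).
\]
The operator $\cL_\psi$ is the real-linear differential of $2\sigma N$ at $\psi$. For $Z=\partial_x$ and $Z=J$, the product rule gives $2\sigma ZN(\psi)=\cL_\psi Z\psi$.

Suppose that $(i\partial_t+\Delta)u=G$ with $u$ and $G$ continuous in $\Sigma$. Then, in the sense of Duhamel's formula,
\be
(i\partial_t+\tD)u'=G',\qquad (i\partial_t+\tD)Ju=JG-i(bu)'-ibu'. \label{comm}
\ee
Here we have used $d\,e^{it\Delta}=e^{it\tD}d$ and the fact that $hu$ vanishes near the vertices.

On profiles, $\partial_k$ corresponds to $2t\partial_x-ix$. Since $x-h$ is bounded,
\be
\|U\|_{H^1}+t\|\psi'\|_{L^2(\Gamma_1)}\le C\|\psi\|_J. \label{J1}
\ee
Consequently, if $e$ is a lead, then on the component of $\Gamma_1$ that meets $e$,
\be
|\psi-(2it)^{-1/2}U_e(0,t)|\le Ct^{-1}\|\psi\|_J. \label{osc}
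\ee

\section{Linearized equation with growing gain and loss}

We call $\psi\in C(I;\Sigma)$ \emph{$\eta$-admissible} on an interval $I\subset[1,\infty)$ if its profile solves
\be
tU_t=\frac{ic_0}{4t}U''+i\sigma N(U),\qquad c_0\in\{0,1\}, \label{U}
\ee
on the open leads, and if
\be
\|UU^\sharp\|_\infty\le\eta^2,\qquad \|U\|_\infty\le\eta t^\delta,\qquad \|\psi\|_J\le\eta t^\theta. \label{adm}
\ee
Solutions of Eq.~\eqref{eq} satisfy Eq.~\eqref{U} with $c_0=1$. The case $c_0=0$ is needed for part (c) of the theorem. By Eq.~\eqref{osc}, an admissible function obeys, on all of $\Gamma$,
\be
|\psi|\le C\eta t^{\delta-1/2},\qquad |\psi\psi^\sharp|\le C\eta^2/t. \label{sup}
\ee

The next lemma is the main step. Although the coefficient $\psi^2$ in $\cL_\psi$ may exceed $1/t$ by a power of $t$, the linearized flow grows only like a small power.

\begin{lemma}
Let $\eta$ be small, let $\psi$ be $\eta$-admissible on $I$, and let $D$ be $\Delta$ or $\tD$. If $f\in C(I;L^2)$ solves $if_t+Df+\cL_\psi f=G$, then for all $s,t\in I$
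\be
\|f(t)\|\le Ct^\gamma\Big(s^\gamma\|f(s)\|+\Big|\int_s^t\tau^\gamma\|G(\tau)\|\,d\tau\Big|\Big). \label{key}
\ee
The constant is independent of $\eta$ and $I$.
\end{lemma}

\emph{Proof.} By Duhamel's formula we may take $G=0$. We first work on $I\cap[T,T^{6/5}]$ with $T\ge2$, and set
\[
\lambda=T^{3/5},\qquad K=T^{2\delta},\qquad \omega=T^{-1/20}.
\]
On this interval $t\le\lambda^2$, $\|U\|_\infty\le\eta K$ and $\|U'\|\le C\eta T^{1/20}$. Also $K^{16}\omega\le T^{-1/40}$.

\emph{Step 1: smoothing.} On each lead separately, let
\[
Sg(k)=\lambda\int_0^\infty e^{-\lambda y}g(k+y)\,dy .
\]
This one-sided average needs no vertex condition. It is a contraction on $L^2$ and $L^\infty$, it commutes with $\partial_k$ and $\sharp$, and $(Sg)'=\lambda(Sg-g)$. The Cauchy--Schwarz and Minkowski inequalities give
\be
\begin{gathered}
\|Sg\|_\infty\le C\lambda^{1/2}\|g\|,\qquad \|Sg-g\|_\infty\le C\lambda^{-1/2}\|g'\|,\qquad \|Sg-g\|\le\lambda^{-1}\|g'\|,\\
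\|S(vg)-vSg\|\le C\lambda^{-1/2}\|v'\|\,\|g\| .
\end{gathered}\label{S}
\ee
Put $V=S^2U$. Then $\|V''\|_\infty\le C\lambda^{3/2}\|U'\|\le C\eta\omega T$. From Eqs.~\eqref{U} and \eqref{S} we obtain, uniformly in $k$,
\be
|U-V|\le C\eta T^{-1/4},\qquad |V'|\le C\eta T^{7/20},\qquad tV_t=i\sigma UU^\sharp V+O(\eta\omega). \label{V}
\ee
In particular $|VV^\sharp|\le C\eta^2$.

\emph{Step 2: weights.} Define
\[
\rho=\frac{\eta^2+|V^\sharp|^2}{\eta^2+|V|^2}.
\]
Then $\rho|V|^2\le\eta^2+|VV^\sharp|^2/\eta^2$. Together with Eq.~\eqref{V}, this gives
\be
\begin{gathered}
\rho\rho^\sharp=1,\qquad (2K^2)^{-1}\le\rho\le2K^2,\qquad |t\rho_t|\le C(\eta^2+\omega)\rho,\\
\rho|U|^2\le C\eta^2,\qquad |\rho'|\le CT^{7/20}\rho .
\end{gathered}\label{rho}
\ee

We also need a weight $\rho_0(t)$ that is constant on each component of $\Gamma$. On a component preserved by $P$, let $\rho_0=1$. On two components exchanged by $P$, choose leads $e$ and $-e$ in them, and let $\rho_0=\rho_{\pm e}(0,t)$ respectively. The first line of Eq.~\eqref{rho} holds for $\rho_0$ too.

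Fix a component. Consider the values of $(2it)^{1/2}\psi$ on its core, and those of $U$ on its leads for $k\le\lambda^{-1/2}$. By Eqs.~\eqref{J1} and \eqref{osc}, any two of them differ by at most $C\eta T^{-1/10}$. If $P$ preserves the component, this and $|UU^\sharp|\le\eta^2$ show that they are all $O(\eta)$. Otherwise we use $\rho|U|^2\le C\eta^2$ at the origin of the chosen lead. In both cases, with
\[
\chi(k)=\min(1,\lambda^{1/2}k),\qquad a=\rho_0\chi^2V^2,
\]
we find
\be
t\rho_0|\psi|^2\le C\eta^2\ \text{ on the core},\qquad |\rho_0U^2-a|\le C\eta^2\ \text{ on the leads}. \label{near}
\ee
Furthermore,
\be
|a|+|ta_t|\le C\eta^2K^4\chi^2,\qquad |a'|\le C\eta^2K^4T^{7/20}. \label{a}
\ee

\emph{Step 3: three functionals.} Let $g$ be the profile of $f$, and let $F=Sg$. Then $\|F\|\le\|g\|$ and $F'=\lambda(F-g)$. By Eq.~\eqref{S},
\be
tF_t=\frac{i}{4t}F''+H,\qquad H=i\sigma(2UU^\sharp F+U^2F^\sharp)+R,\qquad \|R\|\le C\eta^2KT^{-1/4}\|g\|. \label{F}
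\ee
Define
\[
M=\int_\Gamma\rho_0|f|^2dx,\qquad L=\int\chi^2\rho|F|^2dk,\qquad X=\frac{t}{\lambda^2}\int aF^\sharp\bar F\,dk .
\]
We have $\|g\|^2\le2K^2M$, $\|\chi F\|^2\le2K^2L$ and $|X|\le C\eta^2K^6L$. The integrations by parts below produce no boundary terms, because $\chi(0)=0$. They are justified by applying to $F$ one more average $S$ whose parameter tends to infinity.

The weight $\rho_0$ commutes with $e^{itD}$. Since $\rho_0\rho_0^\sharp=1$, we have $\int|f^\sharp f|\le CM$. Equations \eqref{sup} and \eqref{near} therefore give
\be
t\dot M=-2\sigma\im\int a\,g^\sharp\bar g\,dk+O\big((\eta^2+\omega)M\big). \label{M}
\ee

In $t\dot L$, the weight absorbs the large coefficient $U^2$:
\[
\int\chi^2\rho|U|^2|F^\sharp F|\le C\eta^2\int\chi^2|F^\sharp F|\le C\eta^2L .
\]
The dispersive term is $(2t)^{-1}\im\int(\chi^2\rho)'F'\bar F$. Its size is at most $CT^{-1}K^2T^{7/20}\lambda\|g\|^2=CK^2\omega\|g\|^2$, and the term with $R$ obeys the same bound. Thus
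\be
|t\dot L|\le C(\eta^2+\omega)L+CK^4\omega M. \label{L}
\ee

The equations for $F^\sharp$ and $\bar F$ have the same sign of dispersion. Hence
\[
t\dot X=X+\frac{t}{\lambda^2}\int\big[ta_tF^\sharp\bar F+a(H^\sharp\bar F+F^\sharp\bar H)\big]
+\frac{i}{4\lambda^2}\int\big[2a(F')^\sharp\bar F'+a'(F^\sharp\bar F)'\big].
\]
By Eqs.~\eqref{a} and \eqref{F}, all terms except the one containing $(F')^\sharp\bar F'$ are at most $C\eta^2(K^8L+K^7T^{-1/4}M)$. In that term we substitute $F'=\lambda(F-g)$. The products containing $F$ contribute at most $C\eta^2K^4\|\chi F\|\|g\|\le C\eta^2K^6(LM)^{1/2}$. Therefore
\be
t\dot X=\frac i2\int a\,g^\sharp\bar g\,dk+O\big(\eta^2(M+K^{12}L)\big). \label{X}
\ee

\emph{Step 4: cancellation.} Put $E=M-4\sigma\re X+K^{12}L$. For small $\eta$, $E$ is comparable to $M+K^{12}L$, so
\[
C^{-1}K^{-2}\|f\|^2\le E\le CK^{14}\|f\|^2 .
\]
The integrals in Eqs.~\eqref{M} and \eqref{X} cancel in $\dot E$. With Eq.~\eqref{L}, this leaves
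\[
|t\dot E|\le C(\eta^2+T^{-1/40})E .
\]
Thus, for $s,t\in I\cap[T,T^{6/5}]$ and small $\eta$,
\[
\|f(t)\|\le CK^8T^{C\eta^2}\|f(s)\|\le CT^{17\delta}\|f(s)\|.
\]

We apply this with $T_n=2^{(6/5)^n}$, $n\ge0$, and use Gronwall's inequality on $[1,2]$. Let $\tau=\max(s,t)$. There are $O(\log\log(\tau+3))$ indices with $T_n\le\tau$, and the product of these $T_n$ is at most $\tau^6$. The total growth factor is at most $C\tau^{103\delta}\le C(st)^\gamma$. \hfill$\square$

\section{Global solutions and their asymptotics}

We now prove part (a). Suppose that a solution of Eq.~\eqref{eq} is $\eta$-admissible on $[1,T_*]$. We shall improve the three bounds in Eq.~\eqref{adm}. All times below lie in $[1,T_*]$, and the constants do not depend on $\eta$ or $T_*$.

\emph{The weighted norm.} The second bound in Eq.~\eqref{sup} gives $\|\psi\|\le\eta t^{C\eta^2}\le\eta t^\delta$. By Eq.~\eqref{comm}, the function $f=J\psi$ satisfies
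\[
if_t+\tD f+\cL_\psi f=-i(b\psi)'-ib\psi' .
\]
Write $f=f_1+f_2$, where $f_1=-\int_1^te^{i(t-s)\tD}(b\psi)'\,ds$. Equations \eqref{J1} and \eqref{sup} give $\|b\psi\|_{H^1}\le C\eta t^{\delta-1/2}$. Then Eq.~\eqref{ls2} gives $\|f_1\|\le C\eta t^\delta$. The remainder obeys $\|f_2\|\le C\eta t^\theta$ and
\be
(i\partial_t+\tD)f_2=-\cL_\psi f-ib\psi'. \label{f2}
\ee
The right side has norm at most $C\eta t^{\theta+2\delta-1}$. Duhamel's formula and Eq.~\eqref{ls1} yield
\[
\|f_2\|_{L^2([T,2T]\times\Gamma_1)}\le C\eta T^{1/4+\theta+2\delta}.
\]
Since $2t\psi'=f_1+f_2+ih\psi$, it follows that
\[
\int_T^{2T}\|b\psi'\|\,dt\le C\eta\,(T^\delta+T^{-1/4+\theta+2\delta}).
\]
Summing over dyadic $T$ gives $\int_1^t\|b\psi'\|\,ds\le C\eta t^\delta$. Now regard Eq.~\eqref{f2} as the linearized equation for $f_2$ with source $-\cL_\psi f_1-ib\psi'$. Lemma 2 gives
\be
\|\psi(t)\|_J\le C\eta t^{2\gamma+3\delta}\le C\eta t^{\theta/2}. \label{imp1}
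\ee

\emph{The pointwise bounds.} Let $V=S^2U$, now with the time-dependent parameter $\lambda=t^{1/2}$. Then $t\partial_t(S^2)=S^2(1-S)$. Put $n_2=1/2$ and $n_\infty=1/4$. Equations \eqref{J1}, \eqref{U} and \eqref{S} give, for $p=2,\infty$,
\be
tV_t=i\sigma VV^\sharp V+r,\qquad \|U-V\|_p+\|r\|_p\le C\eta t^{-n_p+2\theta}. \label{ode}
\ee
Here $r$ is the sum of $S^2(1-S)U$, $iV''/4t$ and $i\sigma(S^2N(U)-N(V))$. Since $(VV^\sharp)^\sharp=VV^\sharp$, the cubic terms cancel in the equation for the product:
\be
t\partial_t(VV^\sharp)=rV^\sharp+Vr^\sharp,\qquad \|t\partial_t(VV^\sharp)\|_p\le C\eta^2t^{-n_p+3\theta}. \label{prod}
\ee
Also $t\partial_t|V|\le C\eta^2|V|+|r|$. Integrating from any $T_0\ge1$, we get for $t\ge T_0$
\be
\|UU^\sharp(t)\|_\infty\le\|U(T_0)\|_\infty^2+C\eta^2T_0^{-1/5},\qquad
\|U(t)\|_\infty\le t^{C\eta^2}\big(\|U(T_0)\|_\infty+C\eta T_0^{-1/5}\big). \label{imp2}
\ee

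\emph{Choice of constants.} First choose $T_0$ so that $CT_0^{-\theta/2}\le1/4$ for the constants in Eqs.~\eqref{imp1} and \eqref{imp2}. By the local theory there is $C_1$ such that, for small $\varepsilon$ and $\eta=C_1\varepsilon$, we have $\|U\|_\infty+\|\psi\|_J\le\eta/4$ on $[1,T_0]$. Finally take $\varepsilon$ small enough for all the preceding estimates. Then Eqs.~\eqref{imp1} and \eqref{imp2} improve each bound in Eq.~\eqref{adm} by a factor of two. By continuity, the solution is global and $\eta$-admissible on $[1,\infty)$.

\emph{The limit.} By Eq.~\eqref{prod}, $VV^\sharp$ converges to a function $\nu=\nu^\sharp$ with $|\nu|\le\eta^2$. The error is $O(\eta^2t^{-n_p+3\theta})$ in $L^p$. Then
\[
t\partial_t(t^{-i\sigma\nu}V)=t^{-i\sigma\nu}\big[i\sigma(VV^\sharp-\nu)V+r\big]
\]
is $O(\eta t^{-n_p+3\theta+2\delta})$ in $L^p$. So $t^{-i\sigma\nu}V$ converges in $L^2\cap L^\infty$ to some $A$, and Eq.~\eqref{asy} follows. Uniform convergence shows that $\nu$ and $A$ are continuous and vanish at infinity. Since $(t^{-i\sigma\nu})^\sharp=t^{i\sigma\nu}$, we have $AA^\sharp=\nu$. This proves part (a).

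\section{Integrability of the problem for small data}

\subsection{Linearization}

The profile of the shifted solution $\psi(t+s)$ is
\[
\Big(\frac t{t+s}\Big)^{1/2}e^{-ik^2st/(t+s)}\,U\Big(\frac{kt}{t+s},\,t+s\Big).
\]
Fix $k$ and $s$. By Eq.~\eqref{J1}, replacing the first argument of $U$ by $k$ costs $O(t^{\theta-1/2})$. By Eq.~\eqref{asy}, the profile therefore equals $e^{-ik^2s}At^{i\sigma\nu}+O(t^{-1/4+4\theta})$. Inserting this into Eq.~\eqref{lim} proves Eq.~\eqref{conj}.

Suppose that two solutions $\psi_1,\psi_2$ with data in $B$ have the same $A$, and let $u=\psi_2-\psi_1$. Equation \eqref{asy} on the leads and Eq.~\eqref{osc} on the core give
\[
\|u\|\le C\varepsilon t^{-1/2+4\theta},\qquad \|u\|_\infty\le C\varepsilon t^{-3/4+4\theta}.
\]
The function $u$ solves the equation linearized at $\psi_1$, with a source of norm at most
\[
C(\|\psi_1\|_\infty+\|\psi_2\|_\infty)\|u\|_\infty\|u\|\le C\varepsilon^2t^{-5/4+5\theta}\|u\| .
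\]
Let $s\to\infty$ in Eq.~\eqref{key}. Since $s^\gamma\|u(s)\|\to0$, the finite number $m=\sup_{t\ge1}t^{-\gamma}\|u(t)\|$ satisfies $m\le C\varepsilon^2m$. Hence $u=0$ for small $\varepsilon$, and $\cA$ is injective.

For fixed $t$, the profile $U(t)$ depends continuously on $\psi_0\in B$ in $L^2$. It is bounded in $H^1$, so the dependence is also continuous in $L^\infty$. By Eq.~\eqref{asy}, $t^{-i\sigma UU^\sharp}U\to A$ in $L^2$, uniformly on $B$. Thus $\cA$ is continuous. Since $B$ is compact in $L^2$, part (b) follows.

\subsection{Prescribed scattering data}

Let $A$ be as in part (c), and put $\zeta=\|A\|_*>0$. The function $W=At^{i\sigma AA^\sharp}$ solves Eq.~\eqref{U} with $c_0=0$, and $\|W\|_*\le C\zeta t^\delta$. Let $\Psi$ have profile $W$ and vanish on the core. Then $\Psi$ is $C\zeta$-admissible on $[1,\infty)$, and it vanishes near the vertices.

The residual $r=i\Psi_t+\Delta\Psi+2\sigma N(\Psi)$ has profile $W''/4t^2$. Since $\partial_x$ acts on profiles as $ik+\partial_k/2t$,
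\[
\|Zr\|\le C\zeta t^{\delta-2},\qquad \|Z\Psi\|_\infty\le C\zeta t^{\delta-1/2},\qquad Z\in\{1,\partial_x,J\}.
\]
Let $\psi^T$ solve Eq.~\eqref{eq} with $\psi^T(T)=\Psi(T)$, and put $u=\psi^T-\Psi$. Going backwards from $T$, assume that
\be
\|u\|_{H^1}\le\zeta^{1/2}t^{-7/8},\qquad \|Ju\|\le\zeta^{1/2}. \label{back}
\ee
We apply Lemma 2 three times, with the operator $\cL_\Psi$ and $s=T$.

For $u$, the source consists of $r$ and of terms at least quadratic in $u$. Its norm is at most $C\zeta t^{\delta-2}$. Hence
\be
\|u\|\le C\zeta t^{\theta-1}. \label{u}
\ee

For $Z=\partial_x$ or $Z=J$, the source for $Zu$ contains $-Zr-(\cL_{\Psi+u}-\cL_\Psi)(Z\Psi+Zu)$. The norm of this expression is at most
\[
C\zeta t^{\delta-2}+C\zeta^{1/2}t^{\delta-1/2}\big(\|u\|\,\|Z\Psi\|_\infty+\|u\|_\infty\|Zu\|\big).
\]
For $Z=\partial_x$ this is the whole source, and it is $O(\zeta t^{2\theta-2})$. So $\|u'\|\le C\zeta t^{3\theta-1}$.

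For $Z=J$ the expression is $O(\zeta t^{\delta-11/8})$. Equation \eqref{comm} adds the source $-i(bu)'-ibu'$, which is supported in $\Gamma_1$ and has norm $O(\zeta t^{-7/8})$. Let $f_1$ solve the free equation for $\tD$ with this additional source and $f_1(T)=0$. The dual of Eq.~\eqref{ls1}, summed over dyadic intervals, gives $\|f_1\|\le C\zeta t^{-1/8}$. Then $Ju-f_1$ solves the linearized equation with a source of norm $O(\zeta t^{2\delta-9/8})$. Hence $\|Ju\|\le C\zeta$.

For small $\zeta$ these estimates improve Eq.~\eqref{back}, so they hold on $[1,T]$. In particular $\|\psi^T(1)\|_\Sigma\le C\zeta$. If $c$ is small, the local theory gives $\psi^T(0)\in B$. Along a sequence $T\to\infty$ these data converge in $L^2$ to some $\psi_0\in B$, and Eq.~\eqref{u} passes to the limit. The profile of the limiting solution satisfies $\|U-W\|\le C\zeta t^{\theta-1}$. Interpolation with Eq.~\eqref{J1} gives $\|U-W\|_\infty\le C\varepsilon t^{\theta-1/2}$. By Eq.~\eqref{lim}, $\cA(\psi_0)=A$. Since also $\cA(0)=0$, the proof of Theorem 1 is complete.

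\subsection{Conservation laws}

By Eq.~\eqref{conj}, the quantities
\be
A_e(k)\overline{A_{e'}(k)},\qquad k\ge0,\quad e,e'\ \text{leads}, \label{cons}
\ee
are constant along every solution with data in $B$, for all values of the $\beta_e$. They include $|A_e(k)|^2$ and $\nu_e(k)$. The quantities $|A_e(k)|^2$ are independent: by part (c), their values at finitely many distinct points $(e,k)$ with $k>0$ can be any sufficiently small nonnegative numbers. The angles $\arg A_e(k)$ change at the constant rates $-k^2$. By part (b), the moduli and angles together determine the solution.

These constants of motion contain those of Ref.~\cite{SMAS}. Take a star that obeys Eq.~\eqref{sum}, and a copied solution $\psi_{\pm j}(x,t)=\varphi(\pm x,t)$ with data in $B$, where $\varphi$ is a Schwartz solution of Eq.~\eqref{line}. Put $\nu(\pm k)=\nu_{\pm1}(k)$ for $k\ge0$. We claim that, for large $z$,
\be
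I(z)=\int_{\mathbb R}\frac{\nu(k)}{z+ik}\,dk. \label{trace}
\ee
Since $I(z)$ is conserved, we may compute it as $t\to\infty$. The quadratic term of Eq.~\eqref{ric} contributes $O(\|\varphi\|_\infty^2\|\varphi\|^2)$, which tends to zero. By Eq.~\eqref{J1}, $\|(\partial_x+ix/2t)\tilde\varphi\|=O(t^{\theta-1})$. Applying $z-\partial_x$ to $\tilde\varphi/(z+ix/2t)$ then shows that
\[
(z-\partial_x)^{-1}\tilde\varphi=\frac{\tilde\varphi}{z+ix/2t}+O_{L^2}(t^{\theta-1}).
\]
Thus $I(z)=\int UU^\sharp(z+ik)^{-1}dk+o(1)$. Since $UU^\sharp\to\nu$ in $L^2$, Eq.~\eqref{trace} follows. By Eq.~\eqref{gen}, $\nu$ determines all the $C_n$. It therefore determines the quantities $Q_n=\bar C_n\sum_{j>0}\beta_j^{-1}$ of Ref.~\cite{SMAS}.

\subsection{Exact decay rate}

Let $\psi_0\in B$ be nonzero, and put $\kappa=\max_{e,k}|\im\nu_e(k)|$. Then
\be
0<\liminf_{t\to\infty}t^{1/2-\kappa}\|\psi(t)\|_\infty\le\limsup_{t\to\infty}t^{1/2-\kappa}\|\psi(t)\|_\infty<\infty. \label{rate}
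\ee
The upper bound follows from Eqs.~\eqref{asy} and \eqref{osc}. For the lower bound we need a point with $A_e(k)\ne0$ and $-\sigma\im\nu_e(k)=\kappa$. If $\kappa>0$, one exists because $\nu_{-e}=\bar\nu_e$ and $\nu=AA^\sharp$. If $\kappa=0$, one exists because $A\ne0$ by injectivity. Equation \eqref{asy} on the ray $x=2kt$ then gives the bound. By part (c), the case $\kappa>0$ occurs whenever $P$ moves at least one lead.

\section{Conclusions}

We have shown that the NNLS flow on star and tree graphs is conjugate to a linear flow for small data in $\Sigma$. No sum rule and no symmetry of the data are required. The conjugacy yields the continuum of conservation laws \eqref{cons}, which extends the known sequence from copied solutions to all small solutions. It also shows that the anomalous decay found on the line in Ref.~\cite{RS} persists on branched networks, with the exact rate \eqref{rate}. The choice $P={\rm id}$ gives modified scattering for the local cubic equation on weighted trees.

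Smallness and localization cannot be dropped in general. Under the sum rule, the solitons of the line and its blow-up solutions with small $H^1$ norm \cite{Genoud} can be copied onto the graph. The absence of cycles cannot be dropped either, since a loop carries arbitrarily small standing waves that vanish at its vertex \cite{CFN}. Large solutions containing both solitons and radiation, and vertex weights other than $\alpha_e=\sqrt{\beta_e}$, are not treated here.

\end{document}
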